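\documentclass[twocolumn]{revtex4}
\usepackage{amsmath}

\begin{document}
\title{Flat histogram chain growth with a proven error bound\\ for exponentially rare polymer states}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
In this letter we prove an error bound for a breadth-first version of flatPERM, applied to interacting self-avoiding walks of $n$ steps on the square lattice. Let $\rho$ be the contact density at infinite temperature. For small $\delta\ge0$, one run estimates the density of states at all contact numbers up to $(\rho+\delta)n$, to any fixed relative accuracy, in time $\exp(n^{O(\delta)}\ln^{O(1)}n)$. For every $\eta>0$, time $\exp(n^\eta)$ thus suffices for an extensive range of exponentially rare low-energy states, where the best previous bound was $\exp O(\sqrt{n\ln n})$. No scaling hypothesis is used.
\end{abstract}
\maketitle

Flat histogram growth algorithms are a standard tool for lattice polymers. The flatPERM algorithm of Prellberg and Krawczyk \cite{pk}, built on Rosenbluth sampling \cite{rr} with pruning and enrichment \cite{gr}, estimates in one run the number $C_{n,m}$ of $n$-step self-avoiding walks with $m$ contacts, i.e.\ pairs of non-consecutive neighboring sites. For flatPERM and its relatives \cite{bj,gas,par}, the evidence of efficiency is numerical. Flatness alone does not ensure accuracy, as the samples in a bin may descend from very few ancestors.

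There are also algorithms with proven running times. On the square lattice, Zbarsky's exact method \cite{zb}, which can keep track of additional statistics, takes time $\exp O(\sqrt{n\ln n})$. The sampler of Randall and Sinclair \cite{rs}, combined with a recent bound of Lu \cite{lu}, generates almost uniform walks in time $\exp\exp O(\sqrt{\ln n})$. Uniform sampling, however, needs exponential time to reach the exponentially rare states for which flat histograms were invented.

Here we give a growth algorithm that provably reaches such states far below the cost of exact counting. On the square lattice, let $Z_n(\beta)=\sum_mC_{n,m}e^{\beta m}$ and $f(\beta)=\limsup n^{-1}\ln Z_n(\beta)$. Let $\rho$ be the right derivative of the convex function $f$ at $0$. For fixed $\delta>0$, walks with at least $(\rho+\delta)n$ contacts form an exponentially small fraction of all walks.

Our result is as follows. \emph{There is an absolute constant $A$ with the following property. Let $n\ge2$, $0\le\delta\le1/A$ and}
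\begin{equation}
\Gamma=\exp\big(A\,n^{A\delta}\ln^5n\big).
\end{equation}
\emph{With $S\ge\Gamma$ samples per bin, the algorithm below gives unbiased estimates satisfying}
\begin{equation}\label{main}
\mathrm{Var}\,C^{est}_{n,m}\le\frac{\Gamma}{S}\,C_{n,m}^2
\quad\text{for all } m\le(\rho+\delta)n .
\end{equation}
By Chebyshev's inequality, $S\ge400n^2\Gamma/\varepsilon^2$ gives relative error at most $\varepsilon\le1$ in all these bins, at all lengths up to $n$, with probability at least $0.99$. For $\delta=O(1/\ln n)$ the cost is quasi-polynomial.

The closest earlier work is that of Lu \cite{lu} on non-interacting walks. From it we take the idea of folding a bridge twice, and the method of marking and ordering the branches of the Hammersley--Welsh decomposition \cite{hw}. We replace Lu's estimate on folds by a stronger entropy inequality which admits contact weights. Paying for attraction by local moves is due to Hammond and Helmuth \cite{hh}, who treated an attraction between parallel edges.

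We first describe the algorithm and its variance. We then bound the partition function, using local moves, bridges and the entropy inequality. Finally we bound each $C_{n,m}$ from below and deduce (\ref{main}).

The algorithm starts from the zero-step walk with weight $1$, and passes from length $k-1$ to length $k$ in two stages:
\begin{itemize}
\item enrichment: replace each sample by all its one-step extensions, which inherit its weight. Let $C^{est}_{k,j}$ be the total weight of those with $j$ contacts.
\item pruning: from each occupied bin $(k,j)$ draw $S$ samples independently, with probabilities proportional to the weights. Give each the weight $C^{est}_{k,j}/S$.
\end{itemize}
Every occupied bin holds exactly $S$ samples, and a run costs $S$ times a polynomial in $n$ and $\ln S$. The scheme is a form of Chen's stratified tree sampling \cite{chen}; what is new is the bound (\ref{main}).

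Fix a target bin $(n,m)$. Let $E(\gamma)$ count the extensions of a walk $\gamma$ into it, and let $E_{k,j}$ be the maximum of $E$ on the bin $(k,j)$. The weighted sum of $E$ over the samples starts at $C_{n,m}$ and ends at $C^{est}_{n,m}$. Enrichment preserves it, and pruning preserves its conditional mean. Hence the estimate is unbiased, and adding the conditional variances gives
\begin{equation}\label{var}
\mathrm{Var}\,C^{est}_{n,m}\le\frac1S\sum_{k<n}\sum_j\big\langle(C^{est}_{k,j})^2\big\rangle E_{k,j}^2 .
\end{equation}

To bound this sum we use Boltzmann weights, which enter only the proof. From now on walks are self-avoiding, and $K$ denotes absolute constants that may change from line to line. Let $\beta_0=1/4000$ and $-\infty\le\beta\le\beta_0$, where $\beta=-\infty$ forbids contacts. Put $z=e^{-f(\beta)}$, so that $e^{-\beta_0}/3\le z\le1$. Give a walk with $k$ steps and $j$ contacts the weight $w=z^ke^{\beta j}$. With $\theta=\max(\beta,0)/\beta_0$, our main task is to prove
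\begin{equation}\label{upper}
\sum_{k\le n}z^kZ_k(\beta)\le\exp\big(Kn^{2\theta}\ln^5n\big).
\end{equation}

We shall cut walks into parts. For $\beta\le0$, contacts between different parts can be dropped. For $\beta>0$ we pay for them by \emph{moves}. A move is either a bump, which replaces one side of a plaquette by the other three, or a corner flip, which replaces two consecutive sides by the other two.

Let $\mathcal A$ be a set of walks starting at one end of a fixed walk $O$. In each we protect the two ends and at most one further site. Let $\mathcal A^+$ consist of the walks obtained from $\mathcal A$ by moves in disjoint plaquettes at distance at least $5$ from the protected sites. Suppose that no move lowers a weight $W$ by more than a factor $40$. Then
\begin{equation}\label{moves}
\sideset{}{'}\sum_{\gamma\in\mathcal A}W(\gamma)\,e^{\beta_0c(\gamma)}\le K\sum_{\gamma\in\mathcal A^+}W(\gamma).
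\end{equation}
The prime restricts the sum to walks meeting $O$ only at their start, and $c(\gamma)$ counts their contacts with $O$.

To prove this, take a contact far from the protected sites and the ends of $O$. By symmetry it joins $(0,0)\in\gamma$ to $y=(0,1)\in O$, and $\gamma$ uses the edge from $(0,0)$ to $(1,0)$. There are three cases.
\begin{itemize}
\item If $(1,1)\notin\gamma$, bump this edge upwards.
\item If $\gamma$ joins $(1,0)$ to $(1,1)$, flip the corner $(1,0)$.
\item Otherwise $\gamma$ joins $(1,1)$ to $(1,2)$, and the neighbors of $y$ along $O$ must be $(-1,1)$ and $(0,2)$. Bump the edge from $(1,1)$ to $(1,2)$ to the left.
\end{itemize}
Each case gives a self-avoiding walk through $y$. Such a $y$ has at most two contacts with $\gamma$. Keeping the $y$ in the best residue class modulo $4$ in both coordinates leaves at least $c(\gamma)/32-K$ moves, whose plaquettes neither meet nor are adjacent.

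Perform any $i$ of these moves. Away from its start, the new walk meets $O$ in exactly $i$ clusters, and each can be undone in at most three ways. We may therefore count the new walk with a factor $3^{-i}$ without overcounting. Summing over the subsets of moves yields at least $W(\gamma)(1+1/120)^{c(\gamma)/32-K}$, which proves (\ref{moves}).

Next we turn to bridges. A \emph{bridge} is a walk with one end in its lowest row and the other in its highest, and its height $Y$ is the distance between these rows. A \emph{neck} is a site that is alone in a row strictly between the ends; let $\nu$ be the number of necks. A move adds at most two steps, destroys at most two contacts and creates at most one neck. So for $\beta>0$, (\ref{moves}) applies to $W=w$, to $2^{-\nu}w$, and to $2^{-|\gamma|}w$, where $|\gamma|$ is the length.

Call an upward bridge with $Y\ge1$ proper if its ends are alone in their rows. Proper bridges concatenate without new contacts, and split uniquely into neckless ones. The total weight of the latter is at most $1$, since otherwise $\sum_kZ_kx^k$ would diverge for some $x<z$. Hence $q=2^{-\nu-1}w$ has total at most $1$ on proper bridges. Moreover, $w/2$ is the sum of $\prod q$ over all ways to cut at a subset of the necks. For $d\ge1$ define $U$ by
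\[
1/U=\sum q\,(1-e^{-Y/d}).
\]
Then $U\ge1$, the one-step bridge gives $U\le Kd$, and a geometric series gives $\sum we^{-Y/d}\le2U$ over proper bridges.

Any bridge, even after moves, becomes proper on adding two vertical steps at each end. This creates no contacts and at most four necks. Thus, for bridges with or without moves,
\begin{equation}\label{bridge}
\sum_{Y\le20d}w\le KU,\quad
\sum 2^{-\nu}w\min\Big(1,\frac{2Y}d\Big)\le\frac KU .
\end{equation}

The central estimate concerns a single turn. Cut a walk at its last highest site, the tip. We call it a \emph{hairpin} if the first leg $L$ and the second leg $R$ are bridges of positive height. Their lower ends are the feet. The step into the tip is horizontal, and by symmetry we take it to point right. Extend each leg by vertical rays, up from the tip and down from its foot, to obtain curves $\hat L$ and $\hat R$ which each divide the plane.

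The hairpin is \emph{ordered} if, apart from the tip, all sites of $L$ higher than the foot of $R$ lie to the left of $\hat R$, and all sites of $R$ higher than the foot of $L$ lie to the right of $\hat L$. For $1\le d\le n$, let $J$ be the total weight of ordered hairpins with at most $3n+4$ steps and leg heights at most $3d$. We claim that
\begin{equation}\label{turn}
J\le\kappa U,\qquad\kappa=Kn^\theta\ln^2n .
\end{equation}
Counting the legs separately would only give $KU^2$.

For a hairpin $V$ put $v(V)=w(V)$ if $\beta\le0$, and $v(V)=w(L)w(R)$ if $\beta>0$. Discard hairpins with $v=0$. Sort the others counted by $J$ into classes with leg heights in $[a,a+r)\times[b,b+r)$, where $r$ is a power of two, $a$ and $b$ are multiples of $r$, and $\min(a,b)=r$. Fix one class $\mathcal V$.

Write $h_s$ for the row of the site $\gamma_s$, and $\gamma^s$ for the result of reflecting the part of $\gamma$ after time $s$ in that row.
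\begin{itemize}
\item A time $s$ is an \emph{entry} of a walk $\gamma$ if $\gamma^s\in\mathcal V$ and the part $P$ up to $s$ is an upward bridge of height at least $a$.
\item A time $t$ is an \emph{exit} if $\gamma^t\in\mathcal V$ and the part $Q$ from $t$ on is an upward bridge of height at least $b$, with only one site in its lowest row.
\end{itemize}
A \emph{triple} $(\gamma,s,t)$ consists of a walk, an entry and an exit with $s\le t$. Each $V\in\mathcal V$ with tip at time $\tau$ gives the trivial triple $(V^\tau,\tau,\tau)$.

Let $M$ be the part between $s$ and $t$. The bounds on the leg heights of $\gamma^s$ and $\gamma^t$ keep $M$ within $r-1$ rows of both $h_s$ and $h_t$. Hence $\gamma$ is a bridge with height in $(a+b-r,a+b+3r)$.

We now show that $\gamma'=(\gamma^s)^t$ is self-avoiding. Write $\gamma'=PM'Q'$, where $M'$ is the reflection of $M$ and ends in a row $h'$, and $Q'$ is a translate of $Q$. The part $PM'$ occurs in $\gamma^s$, and $M'Q'$ occurs in the reflection of $\gamma^t$ in row $h_s$. It remains to compare $P^\circ=P\setminus M'$ with $Q^\circ=Q'\setminus M'$. They can meet only in the strip $h'<h\le h_s$.

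For a site of this strip in row $h$, count the steps of $M'$ between rows $h-1$ and $h$ that lie to its right. Consider first a site of $P^\circ$, and split $M'$ at the tip of $\gamma^s$. The later part contributes an odd number, because $\gamma^s$ is ordered and no other part of $\hat R$ passes between these rows. The earlier part can be closed into a loop by an arc above row $h_s$. The set $P^\circ$ is connected, misses this loop and starts below it, so this part contributes an even number. The count is therefore odd.

For a site of $Q^\circ$, split $M'$ at the tip of the reflected $\gamma^t$. The earlier part contributes an even number, because $\gamma^t$ is ordered. So does the later part, which closes into a loop below row $h'$, while $Q^\circ$ ends above $M'$. The count is even, and so $P^\circ$ and $Q^\circ$ are disjoint.

It follows that $(\gamma,s,t)\mapsto(\gamma',s,t)$ is an involution on triples which exchanges the hairpins $\gamma^s$ and $\gamma^t$. It also satisfies
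\begin{equation}\label{four}
w(\gamma)\,w(\gamma')\ge v(\gamma^s)\,v(\gamma^t).
\end{equation}
To see this, call a contact long if it joins a time before $s$ to a time after $t$. The other contacts have the same total number in $\gamma,\gamma'$ as in $\gamma^s,\gamma^t$. Both tips lie in the time interval $[s,t]$. So for $\beta>0$ the weight $v$ ignores long contacts, and (\ref{four}) follows.

For $\beta\le0$ we must find each long contact of $\gamma,\gamma'$ again in $\gamma^s,\gamma^t$. By the involution we may assume $h_t\ge h_s$. If $h_t=h_s$, the long contacts of $\gamma$ and $\gamma'$ join rows $h_s$ and $h_s+1$, and survive in $\gamma^s$ and $\gamma^t$ respectively. If $h_t>h_s$, then $\gamma$ has none. Nor has $\gamma'$ any inside the strip, since neighboring sites there which are off $M'$ have counts of equal parity. Those between rows $h'$ and $h'+1$ survive in $\gamma^s$, and those between rows $h_s$ and $h_s+1$ survive in $\gamma^t$. This proves (\ref{four}).

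We now come to the entropy inequality. Let $\pi$ be the probability law on $\mathcal V$ proportional to $v$. Among the laws $\lambda$ on triples for which the laws of $\gamma^s$ and $\gamma^t$ average to $\pi$, choose the one of maximal entropy. It is unique, hence invariant under the involution, so that $V=\gamma^s$ has law $\pi$. Some admissible law is strictly positive: put a small mass on every nontrivial triple and the rest on the trivial ones. Thus the maximizer is positive too, and Lagrange multipliers give
\begin{equation}\label{prod}
\lambda(\gamma,s,t)=x(\gamma^s)\,x(\gamma^t),
\end{equation}
as in matrix scaling \cite{sink}. The trivial triples show that $x(V)^2\le\pi(V)$.

Let $H$ denote entropy and $I$ mutual information. Reflection at a known time is invertible, so $H(\gamma,s,t)=H(V,s,t)$ and $H(\gamma,s)=H(V,s)$. Invariance gives $H(\gamma,t)=H(\gamma^t,t)=H(V,t)$. Therefore
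\begin{equation}\label{ent}
H(V)-H(\gamma)=I(s;t|\gamma)-I(s;t|V)\le I(s;t|\gamma).
\end{equation}

By (\ref{prod}), given $\gamma$ the times $s$ and $t$ interact only through the condition $s\le t$. Given $\gamma$ and $t$, the law of $s$ is $x(\gamma^s)/X_t$, where $X_t$ is the sum of $x(\gamma^s)$ over entries $s\le t$. Each of $\gamma$, $\gamma^s$ and $\gamma^t$ determines the triple up to $T=(3n+5)^2$ possibilities. Writing $\lambda(\gamma)$ for the marginal, we thus have with probability at least $1-3/T$
\[
T^2\lambda(\gamma,s,t)\ge\max\{\lambda(\gamma),\pi(\gamma^s),\pi(\gamma^t)\}.
\]
On this event $x(\gamma^s)$ and $x(\gamma^t)$ are at most $T\sqrt{\lambda(\gamma)}$, and hence at least $T^{-3}\sqrt{\lambda(\gamma)}$. Also $T^{-2}\lambda(\gamma)\le X_tx(\gamma^t)\le\lambda(\gamma)$. So $X_t/\sqrt{\lambda(\gamma)}$ lies in $[T^{-3},T^3]$.

Label $(\gamma,t)$ by the dyadic interval containing this ratio, with one extra label for all values out of range. There are at most $K\ln n$ labels. Given $\gamma$ and an ordinary label, the law of $s$ given $t$ is at most twice the law for the last exit with that label. The remaining mutual information is then at most $\ln2$. Altogether,
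\[
I(s;t|\gamma)\le\ln(K\ln n)+\ln2+(3/T)\ln T .
\]
By (\ref{four}) and invariance, $\langle\ln v(V)\rangle\le\langle\ln w(\gamma)\rangle$. Now $\ln\sum_{\mathcal V}v=H(V)+\langle\ln v\rangle$, while $H(\gamma)+\langle\ln w\rangle\le\ln\sum w$ by Jensen's inequality. So (\ref{ent}) gives
\begin{equation}\label{class}
\sum_{V\in\mathcal V}v(V)\le K\ln n\sum_\gamma w(\gamma),
\end{equation}
where $\gamma$ runs over bridges with height in $(a+b-r,a+b+3r)$.

For each $r$, a bridge occurs in at most eight classes. By (\ref{bridge}) and (\ref{class}), the sum of $v$ over all classes is at most $KU\ln^2n$. This is (\ref{turn}) for $\beta\le0$. For $\beta>0$, let $c$ count the contacts between the legs. Applying (\ref{moves}) with $O=L$ gives $\sum ve^{\beta_0c}\le KU^2$, and H\"older's inequality yields
\[
J=\sum ve^{\beta c}\le(KU\ln^2n)^{1-\theta}(KU^2)^\theta .
\]
As $U\le Kn$, this completes the proof of (\ref{turn}).

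We now prove (\ref{upper}), following the scheme of \cite{lu}. Split a walk of at most $n$ steps at a lowest site, and read both halves from there. Cut each half at its last highest site, then at the last lowest site of the remainder, and so on. The resulting branches are bridges. From the second one on, their heights are positive and strictly decreasing. Set the first branch aside, and group the others by heights $Y\in[d,3d/2)$, where $d$ runs through the powers of $3/2$.

In each grouped branch, activate each neck independently with probability $1/2$. Choose a level at a distance from the starting row which is uniform in $(Y-d,d)$. Cut at the nearest active neck on each side of this level, or at the end of the branch if there is none. This gives a core and two possibly empty outer parts of height less than $d$. A given splitting with core $\xi$ has probability at most $2^{-\nu(\xi)}\min(1,2Y(\xi)/d)$. We may therefore sum over all splittings with this factor attached.

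Within a group, join the two outer parts that meet at each turn. A group of $g$ branches now consists of $2g+1$ \emph{units}: two outer parts, $g$ cores and $g-1$ turns. The first branch of each half is one more unit.

A turn with an empty leg is a bridge. Any other turn is, up to reflection, an ordered hairpin, and the ordering even holds for sites level with the opposite foot. Indeed, each leg has height less than $d$. Apart from the tip it thus misses the whole opposite branch and its rays, and so stays on one side of them. Shortening that branch to a leg changes the curve only below the foot.

Prescribe the heights of all units, including both leg heights of each turn. Order the units outwards along one half and then along the other, and sum over them from last to first. For $\beta\le0$, drop all interactions between units. For $\beta>0$, remove them by (\ref{moves}), with $O$ the union of the earlier units.

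In the latter case we protect the tip of each hairpin. After the moves we raise the step into the tip by two bumps, which is injective and costs a constant factor. The result is a hairpin whose legs are higher by two. This is because the moves reach at most one row above the old tip and, the feet being necks, do not take a leg below its foot.

The new hairpin is still ordered. No surviving old site other than the tip lies on a plaquette across which the opposite curve has moved, so these sites keep their sides. Every other site above the opposite foot is joined to one of them by a part of its own leg that does not go below that foot.

We are left with a product of measures on the heights of the units. By (\ref{bridge}) and (\ref{turn}), their masses are at most $KU$ for an outer part, $K/U$ for a core and $K\kappa U$ for a turn. Normalize them. The heights of the even-numbered interior branches of a group involve disjoint sets of units, so they are independent and identically distributed. They decrease strictly with probability at most $1/\lfloor(g-1)/2\rfloor!$. One group therefore contributes at most
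\[
1+\sum_{g\ge1}\frac{(KU)^2(K/U)^g(K\kappa U)^{g-1}}{\lfloor(g-1)/2\rfloor!}\le e^{K\kappa^2}.
\]
There are at most $K\ln n$ groups, and each first branch contributes at most $Kn$. This proves (\ref{upper}).

We also need to know that attraction raises the contact density. There are constants $\sigma,\beta_1>0$ such that
\begin{equation}\label{convex}
f(\beta)\ge f(0)+\rho\beta+\sigma\beta^2\quad(0\le\beta\le\beta_1).
\end{equation}
Consider the step sequences
\[
B_0={\to}{\uparrow}{\uparrow}{\leftarrow}{\uparrow}{\uparrow},\qquad
B_1={\to}{\uparrow}{\leftarrow}{\uparrow}{\uparrow}{\uparrow}.
\]
They have the same ends, and $B_i$ has $i$ contacts. The pattern ${\to}{\to}{\to}{\uparrow}B_i{\uparrow}{\to}{\to}{\to}$ joins two corners of a square of $7\times7$ sites. By Kesten's pattern theorem \cite{kes}, all but an exponentially small fraction of $n$-step walks contain it at least $n/K$ times with no other site of the walk in the square. Since $m\le n+2$, this remains true under the Boltzmann law for small $\beta\ge0$.

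In one of the $49$ tilings of the lattice by such squares, the mean number of tiles holding either pattern is then at least $n/K$. Given everything else, these tiles choose independently between $B_0$ and $B_1$. Hence $(\ln Z_n)''=\mathrm{Var}(m)\ge2\sigma n$ for large $n$. So $f-\sigma\beta^2$ is convex on $[0,\beta_1]$, which gives (\ref{convex}).

We can now bound $C_{n,m}$ from below for $m\le(\rho+\delta)n$. Equation (\ref{var}) always gives a variance of at most $n16^n/S$, so by enlarging $A$ we may assume that $n$ is large. We may also assume $\delta\ge1/\ln n$, since $n^{1/\ln n}=e$. Put $\beta_+=2\delta/\sigma$, with $\delta$ small enough that $\beta_+\le\min(\beta_1,\beta_0/4)$, and let
\[
G=\exp\big(Kn^{2\beta_+/\beta_0}\ln^5n\big)
\]
with $K$ large. For every $\beta\le\beta_+$ and every walk $\gamma$, (\ref{upper}) and (\ref{moves}) give
\begin{equation}\label{ext}
\sum_{|\omega|\le2n}w(\gamma\omega)\le G\,w(\gamma),
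\end{equation}
where $\omega$ runs over the continuations of $\gamma$.

Next, $u_k=z^kZ_k$ is at least $1/K$. For $\beta\le0$ this follows from submultiplicativity. For $\beta>0$, (\ref{moves}) with $W=2^{-|\gamma|}w$ gives
\[
u_{k+l}\le Ku_k\sum_{j\ge0}2^{-j}u_{l+j}.
\]
By the definition of $z$, we have $u_l\le\alpha(3/2)^l$ for some finite $\alpha$. Induction on $i$ gives $u_{ik+l}\le\alpha(4Ku_k)^i(3/2)^l$. If $4Ku_k<1$, the sequence would decay exponentially, contrary to the definition of $z$.

Let $N=n-14$. Let $D_{k,j}$ count the walks in bin $(k,j)$ that start at a lowest site, which we call half-plane walks. Every $2N$-step walk arises, up to reversal, by continuing an $N$-step half-plane walk at both ends. Using (\ref{ext}) twice, we obtain
\begin{equation}\label{half}
\sum_jz^Ne^{\beta j}D_{N,j}\ge\frac{u_{2N}}{2G^2}\ge G^{-3}.
\end{equation}

We choose $\beta$ so that $m$ is a median of $j$ under the weights $e^{\beta j}D_{N,j}$. At $\beta=\beta_+$, (\ref{upper}), (\ref{convex}) and (\ref{half}) bound the probability of $j<m$ by
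\[
G^4e^{\beta_+m-N(f(\beta_+)-f(0))}\le G^4e^{-\delta^2n/\sigma}<\tfrac12 .
\]
For the other extreme, take $z$ at $\beta=-\infty$. Deleting the steps that create contacts cuts a walk with $j$ contacts into at most $j+1$ contact-free walks. Hence $z^NC_{N,j}\le(5G)^{j+1}$, whereas $z^ND_{N,0}\ge G^{-3}$ by (\ref{half}). So at $e^\beta=G^{-6}$, the value $j=0$ has probability at least $1/2$. By continuity, $m$ is a median for some $\beta$ with $G^{-6}\le e^\beta\le e^{\beta_+}$. We fix this $\beta$ and the corresponding $z$.

Call a bin heavy if $z^ke^{\beta j}D_{k,j}\ge G^{-5}$. There are at most $4n^2$ bins. By (\ref{ext}), the $N$-step half-plane walks that pass through a bin which is not heavy weigh at most $4n^2G^{-4}$. This is less than half of the total in (\ref{half}). So there are two such walks which pass only through heavy bins, one ending with at most $m$ contacts and one with at least $m$.

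Let $j_1(k)$ and $j_2(k)$ be their respective numbers of contacts after $k$ steps. As $k$ runs from $0$ to $N$, the sum $j_1(k)+j_2(N-k)$ passes from at least $m$ to at most $m$, and never drops by more than $3$. For some $k$ it thus lies in $[m-2,m]$.

Take any two half-plane walks from the bins $(k,j_1(k))$ and $(N-k,j_2(N-k))$. Turn the first upside down, and connect their starting points by the $14$ steps ${\uparrow}{\uparrow}B_iB_{i'}$. The result is self-avoiding and has $i+i'$ additional contacts, which we choose to make the total $m$. The construction is injective, so
\begin{equation}\label{lower}
z^ne^{\beta m}C_{n,m}\ge z^{14}\min(1,e^{2\beta})\,G^{-10}\ge G^{-23}.
\end{equation}

Finally, put $F_{k,j}=z^ke^{\beta j}C^{est}_{k,j}$, so that $\langle F_{k,j}\rangle\le G$. By (\ref{var}) and (\ref{ext}), every bin $(l,i)$ with $l\le n$ satisfies
\[
\mathrm{Var}\,F_{l,i}\le\frac{G^2}S\sum_{k<l}\sum_j\langle F_{k,j}^2\rangle .
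\]
The sum has at most $G/2$ terms. For $S\ge G^3$, induction on $l$ gives $\langle F_{l,i}^2\rangle\le2G^2$ and $\mathrm{Var}\,F_{l,i}\le G^5/S$. With (\ref{lower}), the relative variance of $C^{est}_{n,m}$ is at most $G^{51}/S$, which proves (\ref{main}). The algorithm does not involve $\beta$, so the same run serves all bins.

To summarize, flat histogram growth provably computes the density of states of square-lattice walks from $m=0$ to an extensive distance beyond the typical number of contacts, at a cost far below the best known bound for exact counting. The constants in the proof are poor, and the admissible $\delta$ is small. We prove nothing about the collapse point, the compact states or the cubic lattice, all of which were explored numerically in \cite{pk}. The factor $n^{A\delta}$ enters only through H\"older's inequality in the proof of (\ref{turn}). Removing it there would make the cost quasi-polynomial at fixed small $\delta>0$.

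\end{document}
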